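\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\type}{type}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\oL}{\overline{L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
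\numberwithin{equation}{section}

\title[Test modules and self-extensions by linear algebra]{Test properties and self-extensions of Cohen-Macaulay modules via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D07, 13C14, 13H15, 13D05}
\keywords{Test modules; minimal multiplicity; hypersurfaces; Auslander-Reiten Conjecture}

\begin{document}

\begin{abstract}
Dey, Ghosh and Saha proved that certain CM (Cohen-Macaulay) modules detect finite homological dimensions through finitely many Ext or Tor modules, characterized hypersurfaces of multiplicity at most two by such modules, and established the Generalized Auslander-Reiten Conjecture for modules of minimal multiplicity. We derive all of these results from two short lemmas: a length count, and a comparison of the ranks of some matrices over the residue field. The theory of complexity, the characterization of complete intersections by growth of Betti numbers, and the Iyengar-Ma-Walker inequality are not needed. The proofs also remove a CM hypothesis, and in the critical case of the conjecture they require only finitely many self-extensions to vanish.
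\end{abstract}
\maketitle

\section{Introduction}

In what follows, $(R,\fm,k)$ is a commutative Noetherian local ring. Modules are finitely generated, apart from those that occur in injective resolutions.

A test module is one whose Ext or Tor against any module $N$ can vanish in large degrees only if $N$ has finite projective (or injective) dimension. Over Artinian rings, Huneke, \c{S}ega and Vraciu \cite{HSV04} obtained such properties by comparing the length of a module with its number of generators. Dey, Ghosh and Saha \cite{DGS24b}, building on \cite{DGS24a}, extended this to CM modules over arbitrary local rings, and gave applications to hypersurfaces and to the Auslander-Reiten Conjecture. The purpose of this note is to give simpler proofs of their four main theorems. Each of Theorems~\ref{A}--\ref{D} below contains the theorem of \cite{DGS24b} with the same letter; see Remark~\ref{ranges}. Unexplained symbols are defined in Section~\ref{sec:prelim}.

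\begin{notation}
The letters $M$ and $N$ stand for nonzero $R$-modules, $r:=\dim(M)$, $d:=\dim(R)$, and $j$ is a non-negative integer.
\end{notation}

\begin{maintheorem}\label{A}
Let $M$ be CM.
\begin{enumerate}[\rm(1)]
\item If $e(M)<2\mu(M)$ and $\Tor_n^R(M,N)=0$ for $j-r<n\le j+\beta_j(N)$, then $\pd_R(N)<\infty$.
\item If $e(M)<2\mu(M)$, $j\ge\depth(N)$ and $\Ext^n_R(M,N)=0$ for $j-r<n\le j+\mu^j(N)$, then $\id_R(N)<\infty$.
\item If $e(M)<2\type(M)$ and $\Ext^n_R(N,M)=0$ for $j<n\le j+\beta_j(N)+r$, then $\pd_R(N)<\infty$.
\end{enumerate}
\end{maintheorem}

In \cite{DGS24b}, part (2) requires that $R$ or $N$ be CM, or that $M$ have minimal multiplicity. These cases are proved separately, one of them by maximal CM approximation. Here all three parts come from Lemma~\ref{count}. The test properties of modules of minimal multiplicity, which have their own proofs in \cite{DGS24b}, turn out to be special cases.

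\begin{maintheorem}\label{B}
Let $M$ have minimal multiplicity. Then $e(M)\le\mu(M)+\type(M)$. Hence parts {\rm(1)} and {\rm(2)} of Theorem~{\rm\ref{A}} apply to $M$ when $e(M)>2\type(M)$, and part {\rm(3)} applies when $e(M)>2\mu(M)$.
\end{maintheorem}

The first application concerns hypersurfaces.

\begin{maintheorem}\label{C}
The following conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item $R$ is a hypersurface with $e(R)\le2$.
\item In each dimension $0,\dots,d$, there is a module $N$ of minimal multiplicity with $e(N)\le2\mu(N)$ and $\pd_R(N)<\infty$.
\item In each dimension $0,\dots,d$, there is a module $N$ of minimal multiplicity with $e(N)\le2\type(N)$ and $\id_R(N)<\infty$.
\item The hypotheses of Theorem~{\rm\ref{A}(1)} hold for some $j$ and some CM modules $M,N$ with $e(N)\le2\mu(N)$.
\item The hypotheses of Theorem~{\rm\ref{A}(2)} hold for some $j$ and some CM modules $M,N$ with $e(N)\le2\type(N)$.
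\item The hypotheses of Theorem~{\rm\ref{A}(3)} hold for some $j$ and some CM modules $M,N$ with $e(N)\le2\mu(N)$.
\end{enumerate}
\end{maintheorem}

The second application concerns the following generalization \cite{Wei10} of a conjecture of Auslander and Reiten \cite{AR75}.

\begin{conjecture}\label{GARC}
If $\Ext_R^n(M,M\oplus R)=0$ for all $n\gg0$, then $\pd_R(M)<\infty$.
\end{conjecture}

\begin{maintheorem}[See Theorem~\ref{ARC}]\label{D}
Conjecture~{\rm\ref{GARC}} holds when $M$ has minimal multiplicity. If moreover $e(M)=2\mu(M)$, it suffices that $\Ext^n_R(M,M)=0$ for $2r+2$ consecutive positive values of $n$.
\end{maintheorem}

The difficulty in Theorems~\ref{C} and \ref{D} lies in the case of equality, such as $e(M)=2\mu(M)$, where $M$ need not be a test module. For Theorem~\ref{D}, the proof in \cite{DGS24b} shows that $R$ is a complete intersection. This uses the complexity estimates of \cite{DGS24a} and the characterization of complete intersections by polynomial growth of the Betti numbers of $k$, due to Gulliksen \cite{Gu80}. It then invokes the known case of the conjecture over complete intersections \cite{AY98,AB00}, and it needs vanishing in all large degrees. For Theorem~\ref{C}, that proof uses the complexity estimates together with a multiplicity inequality of Iyengar, Ma and Walker.

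We replace all of these inputs by Lemma~\ref{key}. It says that each minimal defining equation of $R$ gives an invertible matrix over $k$. Two independent equations would then produce a determinant with an isolated zero in the plane, which is impossible over an algebraically closed field. Beyond textbook facts, we use only Tate's explicit resolution of the residue field of a hypersurface and, for the finite range in Theorem~\ref{A}(2), the absence of gaps in Bass numbers.

Several ingredients are borrowed. Lemma~\ref{count} is the count of \cite[Lems.~1.4 and 1.5]{HSV04} and \cite[Lem.~5.1]{DGS24a}, stated for complexes. Viewing Bass numbers as the ranks of a free complex goes back to Roberts \cite{Ro76}. The first step of Lemma~\ref{key} is the construction of Eisenbud's operators \cite{Ei80}. Testing one defining equation at a time is the idea behind support varieties \cite{Av89,AB00,Jo02}. To our knowledge, Lemma~\ref{key} and its use here are new.

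Section~\ref{sec:prelim} contains the reduction to modules of finite length. Theorems~\ref{A} and \ref{B} are proved in Section~\ref{sec:test}. Section~\ref{sec:hyp} treats the case of equality and proves Theorem~\ref{C}, and Section~\ref{sec:ARC} deduces Theorem~\ref{D}.

\section{Preliminaries}\label{sec:prelim}

We write $\lambda$, $\mu$ and $e$ for length, minimal number of generators and Hilbert-Samuel multiplicity. The Betti and Bass numbers of $N$ are $\beta_n(N)$ and $\mu^n(N)$, and $\type(N)=\mu^{\depth(N)}(N)$. Matlis duality is denoted by $(-)^\vee$. If $L$ has finite length, then
\begin{equation}\label{matlis}
\lambda(L^\vee)=\lambda(L),\qquad \mu(L^\vee)=\type(L),\qquad \Ext^n_R(N,L)^\vee\cong\Tor_n^R(N,L^\vee).
\end{equation}
The ring $R$ is a hypersurface if $\widehat R\cong Q/(f)$ with $(Q,\fn)$ regular local and $f\in\fn^2$, or equivalently if $\mu(\fm)-\depth(R)\le1$. For $f\ne0$, its multiplicity is the $\fn$-adic order of $f$. Hypersurfaces are Gorenstein. Over a Gorenstein ring, a module has finite projective dimension exactly when it has finite injective dimension.

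\begin{definition}\cite{Pu03}
A module $M$ has \emph{minimal multiplicity} if it is CM and satisfies $e(M)=\mu(\fm M)+(1-r)\mu(M)$.
\end{definition}

\begin{remark}\label{base}
There is a flat local map $R\to S$ such that $S$ is complete Noetherian, $\fm S$ is its maximal ideal, and $S/\fm S$ is algebraically closed \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}. Extension of scalars to $S$ preserves Hilbert functions, dimension, depth, and Betti and Bass numbers. It also preserves and reflects the vanishing of each Ext and Tor. Thus, except when constructing modules over $R$, we may assume that $R$ is complete and $k$ is algebraically closed.
\end{remark}

If $k$ is infinite and $M$ is CM, there is an $M$-regular sequence $\bx=x_1,\dots,x_r$ with $\lambda(M/\bx M)=e(M)$; see \cite[\S\S4.6--4.7]{BH98}. We call $M/\bx M$ an \emph{Artinian reduction} of $M$. Its properties below are standard.

\begin{lemma}\label{reduce}
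Let $L=M/\bx M$ be an Artinian reduction of a CM module $M$.
\begin{enumerate}[\rm(1)]
\item $\mu(L)=\mu(M)$ and $\type(L)=\type(M)$. The projective dimension of $L$ is finite if and only if that of $M$ is, and likewise for injective dimension.
\item If $\Tor_i^R(M,N)=0$ for $n-r\le i\le n$, then $\Tor^R_n(L,N)=0$. If $\Ext^i_R(M,N)=0$ for $n-r\le i\le n$, then $\Ext_R^n(L,N)=0$. If $\Ext^i_R(N,M)=0$ for $n\le i\le n+r$, then $\Ext^n_R(N,L)=0$.
\item If $M$ has minimal multiplicity, then $\fm^2L=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow by induction on $r$ from the long exact sequences of $0\to M\xrightarrow{x_1}M\to M/x_1M\to0$. For (1), note that $x_1$ kills $\Tor^R(k,M)$ and $\Ext_R(k,M)$. For (3), the equality $\fm L=\fm M/\bx M$ gives $\mu(\fm M)\le\mu(\fm L)+r\mu(M)$. Hence
\[
\lambda(L)=\mu(\fm M)+(1-r)\mu(M)\le\mu(\fm L)+\mu(L)=\lambda(L/\fm^2L).\qedhere
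\]
\end{proof}

\begin{remark}\label{gaps}
If $\mu^n(N)=0$ for one $n\ge\depth(N)$, then $\id_R(N)<\infty$; see \cite{FFGR75} or \cite{Ro76}. This classical fact is also used in \cite{DGS24b}. It is the case $M=k$, $\mu^j(N)=0$ of Theorem~\ref{A}(2), so it cannot be avoided there. It is not needed when Ext vanishes in all large degrees.
\end{remark}

\section{Test properties from a length count}\label{sec:test}

We say that a complex $(F,\partial)$ of finitely generated free modules is \emph{minimal} if $\partial F\subseteq\fm F$.

\begin{lemma}\label{count}
Let $L\ne0$ have finite length, and let $F$ be a minimal complex with $F_n$ of rank $b_n$. Let $B_n\subseteq F_n\otimes L$ be the module of boundaries. If $H_n(F\otimes L)=0$, then
\begin{equation}\label{ineq}
\mu(L)\,b_n\le\lambda(B_{n-1})\le\lambda(\fm L)\,b_{n-1}.
\end{equation}
In particular, if $\lambda(L)<2\mu(L)$ and $H_n(F\otimes L)=0$ for $j<n\le j+b_j$, then $b_{j+b_j}=0$.
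\end{lemma}

\begin{proof}
By minimality, $B_i\subseteq F_i\otimes\fm L$ for all $i$. This gives the second inequality. It also gives the first, because $B_{n-1}\cong(F_n\otimes L)/B_n$ maps onto $F_n\otimes L/\fm L$. If $\lambda(L)<2\mu(L)$, then $\lambda(\fm L)<\mu(L)$, so \eqref{ineq} yields $b_n\le\max\{b_{n-1}-1,0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By Remark~\ref{base} and Lemma~\ref{reduce}, we may assume that $R$ is complete and that $M=L$ has finite length, so that $r=0$.

For (1), apply Lemma~\ref{count} to $L$ and the minimal free resolution of $N$. By \eqref{matlis}, part (3) is part (1) for $L^\vee$.

For (2), let $J$ be the minimal injective resolution of $N$, and put $F:=(\Gamma_\fm J)^\vee$. Since $\Gamma_\fm J^n$ is a sum of $\mu^n(N)$ copies of the injective hull of $k$, the module $F_n$ is free of rank $\mu^n(N)$. For every module $X$ of finite length,
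\[
\Hom_R(X,J)=\Hom_R(X,\Gamma_\fm J)\cong(F\otimes X)^\vee .
\]
Taking $X=k$ shows that $F$ is minimal. Taking $X=L$ gives $\Ext_R^n(L,N)\cong H_n(F\otimes L)^\vee$. By Lemma~\ref{count}, $\mu^n(N)=0$ for some $n\ge j$, and Remark~\ref{gaps} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
We may assume that $k$ is infinite. An Artinian reduction $L$ of $M$ satisfies $\fm^2L=0$, so $\fm L$ lies in its socle. Thus $e(M)=\mu(L)+\lambda(\fm L)\le\mu(M)+\type(M)$. Consequently, if one of $\mu(M)$ and $\type(M)$ is smaller than $e(M)/2$, the other is larger.
\end{proof}

\begin{remark}\label{ranges}
Several statements in \cite{DGS24b} assume that $\Ext_R^n(M,N)=0$ for
\[
j-r<n\le j+t+\sum_{i=0}^t\binom ti\mu^{j+i}(N),\qquad\text{where $t=d$ or $t=\dim(N)$}.
\]
Here $j+t\ge\depth(N)$, and this range contains the range of Theorem~\ref{A}(2) for the index $j+t$. So those statements follow from ours. The longer range may also be used in Theorem~\ref{C}(5), since the proof of (3)$\Rightarrow$(5) below gives vanishing in all large degrees. The other ranges in Theorems A--C of \cite{DGS24b} agree with ours.
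\end{remark}

\section{Characterizations of hypersurfaces}\label{sec:hyp}

We now turn to the case $e(M)=2\mu(M)$, starting with modules of finite length.

\begin{setup}\label{setup}
Let $R=Q/I$, where $(Q,\fn,k)$ is regular local and $I\subseteq\fn^2$. Let $L\neq0$ be an $R$-module such that
\[
\fm^2L=0,\qquad\lambda(L)=2\mu(L),\qquad\Ext_R^l(L,L)=\Ext_R^{l+1}(L,L)=0\ \text{ for some }l\ge1.
\]
Then $\oL:=L/\fm L$ and $\fm L$ are $k$-vector spaces of the same positive dimension. We write maps $R^p\to L$ as row vectors $u\in L^p$. A $p\times p$ matrix $\delta$ with entries in $\fn$ induces a $k$-linear map
\[
\delta_L\colon\oL^{\,p}\longrightarrow(\fm L)^p,\qquad\overline u\longmapsto u\delta,
\]
which depends only on $\delta$ modulo $\fn^2$.
\end{setup}

\begin{lemma}\label{key}
In Setup~{\rm\ref{setup}}, if $\delta^2=f\cdot1$ with $f\in I\smallsetminus\fn I$, then $\delta_L$ is bijective.
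\end{lemma}

\begin{proof}
The source and target have equal dimension. So, if the assertion fails, there is $u\colon R^p\to L$ with $u\delta=0$ and $\overline u\ne0$. Let $(F,\partial)$ be the minimal free resolution of $L$, with augmentation $\varepsilon$. Since $\delta^2=0$ over $R$, the comparison theorem lifts $u$ to maps $\alpha_n\colon R^p\to F_n$ with
\[
\varepsilon\alpha_0=u,\qquad\partial_{n+1}\alpha_{n+1}=\alpha_n\delta\quad(n\ge0).
\]
Choose bases, and let $W_n\subseteq k^p$ be the row space of the matrix $\overline\alpha_n:=\alpha_n\bmod\fm$. For a $k$-vector space $V$, the composites $\varphi\alpha_n$ with $\varphi\colon F_n\to V$ form the subspace $V\otimes_kW_n$ of $V^p$.

\emph{Claim 1: $W_n\subseteq W_{n+2}$ for all $n\ge0$.} Lift all the matrices to $Q$. The relations above then hold modulo $I$. As $\partial$ and $\delta$ have entries in $\fn$, we get
\[
(\partial_{n+1}\partial_{n+2})\,\alpha_{n+2}\equiv\partial_{n+1}\alpha_{n+1}\delta\equiv\alpha_n\delta^2=f\alpha_n\pmod{\fn I}.
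\]
The matrix $\partial_{n+1}\partial_{n+2}$ has entries in $I$. Apply, entry by entry, a $k$-linear form on $I/\fn I$ that sends $f$ to $1$. The result is $T\overline\alpha_{n+2}=\overline\alpha_n$ for a matrix $T$ over $k$, which proves the claim.

\emph{Claim 2: if $\Ext_R^{n+1}(L,L)=0$, then $\dim W_{n+1}\le\dim W_n$, and the inequality is strict when $n$ is even.} Every $\varphi\colon F_{n+1}\to\fm L$ is a cocycle in $\Hom_R(F,L)$, because $\fm^2L=0$. Hence $\varphi=\psi\partial_{n+1}$ for some $\psi\colon F_n\to L$, and $\varphi\alpha_{n+1}=(\psi\alpha_n)\delta$. This shows that
\[
\fm L\otimes_kW_{n+1}\subseteq\delta_L\big(\oL\otimes_kW_n\big),
\]
and the inequality follows by comparing dimensions. If $n$ is even, then Claim~1 gives $\overline u\in\oL\otimes_kW_0\subseteq\oL\otimes_kW_n$. So $\delta_L$ has a nonzero kernel on this space, and the inequality is strict.

One of $l-1$ and $l$ is even, so Claim~2 gives $\dim W_{l+1}<\dim W_{l-1}$. This contradicts Claim~1.
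\end{proof}

The next theorem is the common source of Theorems~\ref{C} and \ref{D}.

\begin{theorem}\label{equal}
Let $M$ have minimal multiplicity, with $e(M)=2\mu(M)$. Suppose that $\Ext_R^n(M,M)=0$ for $2r+2$ consecutive positive values of $n$. Then $R$ is a hypersurface with $e(R)\le2$, and $\pd_R(M)<\infty$.
\end{theorem}

\begin{proof}
By Remark~\ref{base} and Cohen's structure theorem, we may assume that $k$ is algebraically closed and that $R=Q/I$ as in Setup~\ref{setup}. Let $L$ be an Artinian reduction of $M$. Two applications of Lemma~\ref{reduce}(2) show that $\Ext^n_R(L,L)=0$ whenever $\Ext^i_R(M,M)=0$ for $n-r\le i\le n+r$. So $L$ satisfies Setup~\ref{setup}. If $I=0$, there is nothing to prove, so assume that $I\ne0$.

Let $(\Lambda,\kappa)$ be the Koszul complex over $Q$ on a regular system of parameters. For $\omega\in\fn\Lambda^1$, consider the endomorphism
\[
\delta(\omega):=\kappa+(\omega\wedge-)
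\]
of the free module $\Lambda$. Its matrix has entries in $\fn$, and the Leibniz rule gives $\delta(\omega)^2=\kappa(\omega)\cdot1$. Note that $\kappa(\fn^i\Lambda^1)=\fn^{i+1}$. By Lemma~\ref{key},
\begin{equation}\label{inv}
\delta(\omega)_L\text{ is bijective whenever }\kappa(\omega)\in I\smallsetminus\fn I.
\end{equation}
On the other hand, $\delta(0)_L=\kappa_L$ is not injective. Indeed, the image of $\kappa$ has no component in the top exterior power, so the matrix of $\kappa$ has a zero row.

\emph{The ideal $I$ is principal.} Otherwise, choose $\omega,\eta\in\fn\Lambda^1$ such that $\kappa(\omega)$ and $\kappa(\eta)$ lie in $I$ and are linearly independent in $I/\fn I$. The map $\delta(s\omega+t\eta)_L$ depends only on the residues of $s,t\in Q$, and it is an affine-linear function of them. Its determinant, in fixed bases, is therefore a polynomial function on $k^2$. This polynomial vanishes at the origin and, by \eqref{inv}, nowhere else. But a polynomial in two variables over an algebraically closed field cannot have exactly one zero. Hence $I=(f)$ for some $f\ne0$.

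\emph{The order of $f$ is two.} If $f\in\fn^3$, write $f=\kappa(\omega)$ with $\omega\in\fn^2\Lambda^1$. Then $\delta(\omega)_L=\kappa_L$, contrary to \eqref{inv}. Thus $e(R)=2$.

\emph{The projective dimension is finite.} Write $f=\kappa(\omega)$ with $\omega\in\fn\Lambda^1$. By Tate \cite[Thm.~4]{Ta57}, the $R$-module $k$ has a free resolution with $n$th term $\bigoplus_{i\ge0}(R\otimes_Q\Lambda^{n-2i})\,y^{(i)}$ and differential
\[
w\,y^{(i)}\longmapsto\kappa(w)\,y^{(i)}+(\omega\wedge w)\,y^{(i-1)}\qquad(y^{(-1)}=0).
\]
In large degrees, it alternates between the even and odd parts of $R\otimes_Q\Lambda$, with differential $\delta(\omega)$. By \eqref{inv}, the kernel and the image of $\delta(\omega)$ on $\Hom_Q(\Lambda,L)$ both equal $\Hom_Q(\Lambda,\fm L)$. So $\Ext^n_R(k,L)=0$ for $n\gg0$, that is, $\id_R(L)<\infty$. Since $R$ is Gorenstein, $\pd_R(L)<\infty$, and hence $\pd_R(M)<\infty$.
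\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Taking $M=k$ and $j\gg0$ shows that (2) implies (4) and (6), and that (3) implies (5).

Assume (4), (5) or (6). By Remark~\ref{base}, we may take $k$ infinite. Let $L$ be an Artinian reduction of $N$ in cases (4) and (6), and the Matlis dual of one in case (5). By Theorem~\ref{A}, Lemma~\ref{reduce} and \eqref{matlis}, we have $\pd_R(L)<\infty$ and $\lambda(\fm L)\le\mu(L)$. To prove (1), we may suppose that $R$ is not regular. Then the minimal free resolution $F$ of $k$ has all ranks $b_n$ positive, and Lemma~\ref{count} gives
\[
\mu(L)\,b_n\le\lambda(B_{n-1})\le\lambda(\fm L)\,b_{n-1}\le\mu(L)\,b_{n-1}\qquad(n\gg0).
\]
So $b_n$ is eventually constant, and from then on equality holds throughout. This means that $\lambda(L)=2\mu(L)$ and that $B_n=F_n\otimes\fm L$ for $n\gg0$. It follows that
\[
F_{n-1}\otimes\fm^2L=\fm B_{n-1}=\partial(F_n\otimes\fm L)=\partial B_n=0\qquad(n\gg0).
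\]
Thus $\fm^2L=0$, so $L$ has minimal multiplicity. As $\Ext^n_R(L,L)=0$ for $n\gg0$, Theorem~\ref{equal} gives (1).

Finally, assume (1); here $k$ is arbitrary. If $R$ is regular, let $x_1,\dots,x_d$ generate $\fm$. Otherwise $\widehat R=Q/(f)$, and the initial form of $f$ is a nonzero quadratic form. Such a form takes a nonzero value at a basis vector or at a sum of two basis vectors. So $\fm$ has minimal generators $x_1,\dots,x_d,y$ such that $y^2$ occurs in this form.

In both cases, for $0\le n\le d$, the ring $N:=R/(x_1,\dots,x_{d-n})$ is a hypersurface of dimension $n$, multiplicity $e(R)$ and embedding dimension $n+e(R)-1$. Hence, as an $R$-module, $N$ has minimal multiplicity and $\mu(N)=\type(N)=1$. Since $R$ is Gorenstein and $x_1,\dots,x_d$ is a system of parameters, both $\pd_R(N)$ and $\id_R(N)$ are finite. This proves (2) and (3).
\end{proof}

\section{Application to the Auslander-Reiten Conjecture}\label{sec:ARC}

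The following statement contains Theorem~\ref{D}. Indeed, if $M$ has minimal multiplicity and $\Ext_R^n(M,M\oplus R)=0$ for $n\gg0$, then one of its three conditions holds.

\begin{theorem}\label{ARC}
Let $M$ be CM. Each of the following conditions implies that $\pd_R(M)<\infty$.
\begin{enumerate}[\rm(1)]
\item $e(M)<2\mu(M)$, and the hypotheses of Theorem~{\rm\ref{A}(2)} hold for $N=M$ and for $N=R$, possibly with different values of $j$.
\item $M$ has minimal multiplicity, $e(M)=2\mu(M)$, and $\Ext_R^n(M,M)=0$ for $2r+2$ consecutive positive values of $n$.
\item $M$ has minimal multiplicity, $e(M)>2\mu(M)$, and for some $j$ one has $\Ext^n_R(M,M)=0$ for $j<n\le j+\beta_j(M)+r$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (1), Theorem~\ref{A}(2) shows that $M$ and $R$ have finite injective dimension. So $R$ is Gorenstein, and $\pd_R(M)<\infty$. Case (2) is Theorem~\ref{equal}. Case (3) is Theorem~\ref{B} with $N=M$.
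\end{proof}

\begin{remark}
If $M$ has minimal multiplicity and $\Ext_R^n(M,M\oplus R)=0$ for all $n\ge1$, then $M$ is free. Indeed, $p:=\pd_R(M)$ is finite, and $\Ext^p_R(M,R)\ne0$ by Nakayama's lemma, so $p=0$. This is the Auslander-Reiten Conjecture for these modules, first proved over Artinian rings in \cite[Thm.~4.2]{HSV04}.
\end{remark}

\begin{remark}
For $r=0$, Theorem~\ref{equal} asks only that two consecutive self-extension modules vanish. This does not suffice for arbitrary modules: B\"ohmler and Marczinzik \cite{BM26} found a non-free module $M$ over an Artinian Gorenstein local ring with $\Ext_R^1(M,M)=\Ext_R^2(M,M)=0$.
\end{remark}

\end{document}
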